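\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bL}{\mathbf L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb{RP}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}

\title{Three free boundary minimal annuli without surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ko and Shao that a compact $3$-manifold with nonnegative Ricci curvature and strictly convex boundary contains three embedded free boundary minimal annuli. We run Lusternik--Schnirelmann theory on the space of smooth annuli, relative to those containing a small essential loop or arc. The sweepouts are M\"obius images of round cylinders, and all deformations are isotopies.
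\end{abstract}

\maketitle

\section{Introduction}

Many questions about minimal spheres and tori in the $3$-sphere have counterparts for free boundary minimal disks and annuli in the $3$-ball. In the Euclidean ball, the disks were classified by Nitsche \cite{Nit}, and the embedded annuli recently by Parise--Zhu \cite{PZ}. For other metrics, one asks how many surfaces of each type must exist.

In a $3$-sphere of positive Ricci curvature, Wang--Zhou \cite{WZ} found four embedded minimal spheres, Li--Wang \cite{LW} four tori, and Chu--Li \cite{CL} five tori. In a strictly convex ball of nonnegative Ricci curvature, Sarnataro--Stryker--Wang--Zhou \cite{SSWZ} found three disks, following Gr\"uter--Jost \cite{GJ1} and Haslhofer--Ketover \cite{HK}. One annulus was obtained by Maximo--Nunes--Smith \cite{MNS} through degree theory. Our purpose is to give a simpler proof of the following result.

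\begin{thm}[Ko--Shao {\cite[Theorem 1.5]{KS}}]\label{thm:main}
Let $(M,g_0)$ be a compact Riemannian $3$-manifold with $\operatorname{Ric}\ge0$ and nonempty, strictly convex boundary. Then $M$ contains at least three properly embedded free boundary minimal annuli.
\end{thm}

The proof shows that there are either infinitely many such annuli, or three with distinct areas.

\subsection{Main ideas}
The difficulty is that a min-max sequence of annuli may converge to a disk. Ko and Shao adapt the scheme of \cite{CL}. Whenever a disk appears, they perform surgery on all nearby surfaces, remove these from the family, and start again. At the end they glue the pieces together and study the topology of each. We replace this scheme by three min-max values, each attained by an annulus.

\subsubsection{Thin annuli}
Call an annulus thin if it contains a small essential loop or a small essential arc. If it contains both, they intersect, and so they single out a small region of $\partial M\cong\mathbb S^2$. This gives an explicit map from annuli to $\R^4$ which does not vanish on thin annuli, and hence a relative cohomology class $\theta$ of degree four. Orienting the core of an annulus gives a class $\alpha$ of degree one. The product $\theta\cup\alpha^2$ is nonzero on the M\"obius images of cylinders.

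\subsubsection{Min-max}
We define widths $\bL_0\le\bL_1\le\bL_2$ from $\theta$, $\theta\cup\alpha$, $\theta\cup\alpha^2$, letting the scale of thinness tend to zero. The two standard deformations of min-max theory can be made to stretch a small essential curve by a bounded factor. So the widths are critical values.

\subsubsection{Excluding disks}
Near a nondegenerate minimal disk, push each annulus downhill in the unstable directions of the disk. In an almost optimal family, the annuli with no downhill direction are very thin. They can therefore be deleted, by excision. Thus no width is attained only by a disk.

\subsection{Discussion}
Like \cite{KS}, we quote the regularity theory behind the multiplicity one theorem of \cite{WZ,SSWZ}. We need it only for smooth surfaces of one topological type, the setting in which it was proved. We use no result of \cite{KS} or \cite{CL}. We also avoid singular surfaces, surgery, interpolation theorems, Almgren--Pitts widths, and the lifting lemmas and topological control theorem of \cite{FS}.

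Several ideas are borrowed. Li--Wang \cite{LW} do min-max for tori relative to spheres. They exclude spheres by White's local min-max theorem \cite{Wh}, following Marques--Neves \cite{MN2}, together with an interpolation theorem. Working relative to thin annuli is what makes interpolation unnecessary here. Small essential curves, and the orientation of the core as an invariant, appear in \cite{CL,KS}. Moving a surface by conformal maps comes from \cite{MN1,KS}. Min-max with varying boundary data is used in \cite{WZ2}. Changing the metric away from the known minimal surfaces is a device of Irie--Marques--Neves \cite{IMN}.

\subsection{Organization}
Section \ref{sec:prelim} collects the results we quote. Part 1 (Sections \ref{sec:family} and \ref{sec:near}) is topological. Part 2 (Sections \ref{sec:minmax}--\ref{sec:three}) is variational and proves Theorem \ref{thm:main}. Appendix \ref{app:local} proves the version of White's theorem that we need. Appendix \ref{app:quadric}, which is not used elsewhere, gives an elementary substitute for the canonical family of \cite{KS}.

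\section{Preliminaries}\label{sec:prelim}

We may assume that $M$ is connected. By \cite[Theorem 2.11]{FL} it is diffeomorphic to the closed unit ball of $\R^3$, and we identify the two.

\subsection{Notation}
\begin{itemize}[leftmargin=*]
\item Surfaces are nonempty, smooth, compact, properly embedded and transverse to $\partial M$. \emph{Minimal} means minimal with possibly empty free boundary. $Q$ is the index form of a minimal surface.
\item A connected surface $\Gamma$ has two \emph{sides} $\Omega^\pm$, the components of $M\setminus\Gamma$. By Mayer--Vietoris,
\begin{equation}\label{eq:MV}
H_1(\Gamma;\Z)\cong H_1(\Omega^+;\Z)\oplus H_1(\Omega^-;\Z).
\end{equation}
\item $\cA$ is the space of annuli in $M$, with the smooth topology. For $\Sigma\in\cA$, $\Omega_\Sigma$ is the side with $H_1\cong\Z$.
\item $\cP$ is the metrizable space of pairs $(V,\Omega)$ of a $2$-varifold and a Caccioppoli set, with varifold and $L^1$ convergence. We regard $\Sigma\in\cA$ as the pair $(|\Sigma|,\Omega_\Sigma)$. Annuli of bounded area subconverge in $\cP$, and this convergence does not depend on the metric of $M$.
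\item $[\Gamma]\subset\cP$ is the set of the two pairs $(|\Gamma|,\Omega^\pm)$. We write $\Sigma_j\to[\Gamma]$ for convergence to one of them.
\item $\Per$ is the perimeter in the interior of $M$. Cohomology has $\Z_2$ coefficients.
\end{itemize}

\subsection{Simon--Smith regularity theory}
Let $g$ be a metric with strictly convex boundary. For $h\in C^\infty(M)$ vanishing near $\partial M$, put
\[
E_h(V,\Omega)=\|V\|(M)-\int_\Omega h .
\]
A \emph{shell} is a set $\{s<\dist_g(\cdot,p)<r\}$ with $p\in M$ and $0<s<r$. Fix $N=3^{13}$ and $K=4N+1$. A collection of $K$ concentric shells with radii $s_i<r_i$ is \emph{admissible} if $2r_{i+1}<s_i$ for all $i$. A minimal surface has \emph{Property} $(R')$ if it is stable in some shell of every admissible collection.

\begin{defn}\label{def:critical}
An \emph{$(\epsilon,\delta)$-deformation} of $\Sigma\in\cA$ in a shell is an isotopy $\{\psi_t\}_{t\in[0,1]}$ of $M$, supported in the shell and starting at the identity, with
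\[
E_h(\psi_t\Sigma)\le E_h(\Sigma)+\delta\ \text{ for all }t,\qquad E_h(\psi_1\Sigma)\le E_h(\Sigma)-\epsilon .
\]
We call $\Sigma$ \emph{$\epsilon$-almost minimizing} if, for some $\delta>0$, every admissible collection contains a shell in which $\Sigma$ has no $(\epsilon,\delta)$-deformation. A pair is \emph{$E_h$-critical} if it is $E_h$-stationary for vector fields tangent to $\partial M$, and is a limit of $\epsilon_j$-almost minimizing annuli with $\epsilon_j\to0$.
\end{defn}

\begin{thm}[Regularity \cite{SSWZ,WZ}]\label{thm:reg}\leavevmode
\begin{enumerate}[label=\normalfont(\arabic*)]
\item If $(V,\Omega)$ is $E_0$-critical and $V\neq0$, then $V$ is a minimal surface $\Gamma$ with Property $(R')$, counted with integer multiplicities. If $\Gamma$ is connected and $V=|\Gamma|$, then $(V,\Omega)\in[\Gamma]$.
\item If $(V_n,\Omega_n)$ is $E_{t_nh}$-critical, $t_n\downarrow0$ and $V_n\to V\ne0$, then $V$ is again a minimal surface with Property $(R')$, counted with integer multiplicities. Suppose that $h$ changes sign on a component $\Gamma$ of multiplicity at least two. Then there are $c\ge0$ and a nonzero $\varphi\in W^{1,2}(\Gamma)$, $\varphi\ge0$, such that
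\[
Q(\varphi,f)\ge c\int_\Gamma hf\qquad\text{for all nonnegative }f\in C^1(\Gamma).
\]
\end{enumerate}
\end{thm}

The regularity of $E_h$-critical pairs is the regularity half of \cite[Theorem 2.2 and Remark 2.3]{SSWZ}, which rests on \cite{GJ1,SS} and \cite[\S4]{WZ}. Part (1) is the case $h=0$. Part (2) is the passage to the limit of \cite[\S5]{WZ} together with \cite[Proposition 3.1]{SSWZ}, as combined in \cite[\S3]{SSWZ}. These papers first extract a critical pair from a homotopy class, and their regularity arguments then use only the conditions of Definition \ref{def:critical}. We produce our own critical pairs in Section \ref{sec:minmax}.

Let $\Lambda>0$ be a constant, to be fixed in Section \ref{sec:disks}. Let $\cM(g)$ be the set of $g$-minimal surfaces with Property $(R')$ and area at most $\Lambda$.

\begin{thm}[Compactness {\cite[Theorem 3.3]{SSWZ}}, after \cite{ACS}]\label{thm:cpt}
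If $g_n\to g$ smoothly and $\Gamma_n\in\cM(g_n)$, then a subsequence converges, with multiplicity and smoothly away from finitely many points, to a $g$-minimal surface $\Gamma$. Components of multiplicity greater than one are stable.
\end{thm}

Since points have zero capacity, Property $(R')$ passes to the limit, so $\Gamma\in\cM(g)$. If the multiplicity is one, the convergence is smooth everywhere by \cite{All,GJ2}.

\subsection{Nearby metrics}
Call $g$ \emph{generic} if $\cM(g)$ is finite, its members are nondegenerate, and their areas are linearly independent over $\mathbb Q$.

\begin{lem}\label{lem:metrics}
There is a $C^\infty$-open neighborhood $\cO$ of $g_0$ such that:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item for $g\in\cO$, the members of $\cM(g)$ are connected and unstable, and have nonempty boundary;
\item for $g\in\cO$, the convergence in Theorem \ref{thm:cpt} is smooth, with multiplicity one;
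\item generic metrics are dense in $\cO$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[\S2]{FL}, $(M,g_0)$ contains no closed minimal surface and no two disjoint minimal surfaces. Moreover $Q(1,1)<0$ on each minimal surface. So (1) and (2) hold at $g_0$. By (2) at $g_0$, statement (1) holds in a neighborhood, and (2) follows there.

Metrics whose minimal surfaces are all nondegenerate are dense \cite[Theorem 9]{ACS}. For such a metric $g\in\cO$, the set $\cM(g)=\{\Gamma_1,\dots,\Gamma_n\}$ is finite by (2). Choose $f_i$ supported in a small interior ball meeting only $\Gamma_i$, with $\int_{\Gamma_i}f_i=1$ and zero normal derivative along $\Gamma_i$. For $g_t=(1+\sum t_if_i)g$ with $t$ small, the $\Gamma_i$ remain minimal and nondegenerate. By (2) and the implicit function theorem, $\cM(g_t)\subset\cM(g)$. The new areas are $\Area_g(\Gamma_i)+t_i$, which are independent over $\mathbb Q$ for almost every $t$.
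\end{proof}

\part{Topology of the space of annuli}

\section{Thin annuli and a $6$-parameter family}\label{sec:family}

In Part 1, distances are Euclidean. An \emph{essential loop} in $\Sigma\in\cA$ is a closed curve which is nonzero in $H_1(\Sigma;\Z_2)$. An \emph{essential arc} is a path in $\Sigma$ joining the two boundary circles. Every essential loop meets every essential arc. We call a curve of either kind a \emph{neck}. An annulus is \emph{$\rho$-thin} if it has a neck of diameter less than $\rho$. These annuli form an open set $\cT_\rho\subset\cA$.

\subsection{Two cohomology classes}
Let $\ell(\Sigma)$ and $a(\Sigma)$ be the infima of the diameters of essential loops and of essential arcs. For $p\in\mathbb S^2=\partial M$, let $r_\Sigma(p)$ be the infimum of those $r$ for which $B_r(p)$ contains necks of both kinds. These quantities are continuous, because nearby annuli differ by diffeomorphisms near the identity. Define
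\[
w(\Sigma)=\int_{\mathbb S^2}\big(\tfrac12-r_\Sigma(p)\big)^+p\,dp,\qquad
\Theta=(w,\ell-a):\cA\to\R^3\times\R .
\]

\begin{lem}
$\Theta$ does not vanish on $\cT_{1/4}$.
\end{lem}

\begin{proof}
Let $\Sigma\in\cT_{1/4}$ with $\ell=a$. Then there are an essential loop and an essential arc of diameter less than $1/4$. They meet, so $r_\Sigma(q)<1/2$ at an endpoint $q$ of the arc. If $r_\Sigma(p)<1/2$, then a loop in $B_{1/2}(p)$ meets an arc in $B_{1/2}(q)$, so $|p-q|<1$ and $\langle p,q\rangle>0$. Hence $\langle w(\Sigma),q\rangle>0$.
\end{proof}

Let $\theta\in H^4(\cA,\cT_{1/4})$ be the pullback by $\Theta$ of the generator of $H^4(\R^4,\R^4\setminus\{0\})$. Let $\alpha\in H^1(\cA)$ be the class of the double cover whose fiber over $\Sigma$ consists of the two generators of $H_1(\Omega_\Sigma;\Z)$.

\subsection{M\"obius images of cylinders}
For $|v|<1$, let $T_v:M\to M$ be the hyperbolic translation of the Poincar\'e ball taking $0$ to $v$. For $[e]\in\RP^2$ and $0<s<1$, put
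\[
\Xi([e],v,s)=T_v\big(\{x\in M:\dist(x,\R e)=s\}\big)\in\cA .
\]

\begin{prop}\label{prop:family}
The annuli $\Xi([e],v,s)$ have uniformly bounded area. For each $0<\rho\le1/4$ there is a cell $R=\{|v|\le1-\epsilon\}\times[\epsilon',1-\epsilon']$ such that $\Xi(\RP^2\times\partial R)\subset\cT_\rho$ and
\[
\Xi^*(\theta\cup\alpha^2)\neq0\quad\text{in }H^6(\RP^2\times R,\RP^2\times\partial R).
\]
\end{prop}

\begin{proof}
Each annulus lies in an algebraic surface of degree at most four, so Crofton's formula bounds its area.

The boundary circles of a cylinder are $2\sqrt{1-s^2}$ apart, and opposite rulings are $2s$ apart. Thus it has two necks at distance at least $\sqrt2$, and one of them misses $B_{1/2}(-v/|v|)$. The image under $T_v$ of the complement of this ball has diameter tending to zero as $|v|\to1$. This determines $\epsilon$. For $|v|\le1-\epsilon$ the maps $T_v$ are uniformly Lipschitz, and the cylinder has $\ell=2s$ and $a=2\sqrt{1-s^2}$. This determines $\epsilon'$.

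Fix $[e]$ and let $G=\Theta\circ\Xi([e],\cdot,\cdot):R\to\R^3\times\R$. The cylinders are invariant under $x\mapsto-x$, and $T_{-v}(-x)=-T_v(x)$. Hence $G$ commutes with the involution $(v,s)\mapsto(-v,s)$. On the axis $v=0$ it agrees with the map $(v,2s-2\sqrt{1-s^2})$. After a small equivariant perturbation, $G$ equals this map near the axis and has $0$ as a regular value. There is one zero on the axis, and the other zeros come in pairs. So $G$ has odd degree, and $\Xi^*\theta$ generates $H^4(\RP^2\times R,\RP^2\times\partial R)\cong\Z_2$.

Turning $e$ to $-e$ reverses a loop around the cylinder, so $\Xi^*\alpha$ generates $H^1(\RP^2\times R)$. The K\"unneth formula gives the result.
\end{proof}

\section{Annuli close to a fixed surface}\label{sec:near}

\begin{lem}\label{lem:link}
Let $\Gamma$ be a connected surface.
\begin{enumerate}[label=\normalfont(\arabic*)]
\item If there are annuli $\Sigma_j\to[\Gamma]$, then $b_1(\Gamma)\le1$.
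\item If $\Gamma$ is an annulus, then $\alpha$ vanishes on the set of annuli lying in some neighborhood of $[\Gamma]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Sigma_j\to[\Gamma]$, and label the sides so that $\Omega_j^\pm\to\Omega^\pm$. Given an embedded loop or proper arc in $\Omega^\pm$, fix a small tubular neighborhood foliated by parallel copies of it. The area of $\Sigma_j$ in this tube tends to zero. So for large $j$ most copies miss $\Sigma_j$, and by $L^1$ convergence most of those lie in $\Omega_j^\pm$.

By Alexander duality, a class in $H_1(\Omega^\pm;\Z)$ is determined by its linking numbers with loops and proper arcs in $\Omega^\mp$. Passing to parallel copies preserves these numbers. Hence $b_1(\Omega^\pm)\le b_1(\Omega_j^\pm)$ for large $j$, and (1) follows from \eqref{eq:MV}.

For (2), duality gives a loop $\gamma$ in $\Omega_\Gamma$ and a relative cycle $\gamma'$ in the other side with linking number one. If $\Sigma$ is near $[\Gamma]$, one side of $\Sigma$ contains copies of $\gamma$ and the other contains a copy of $\gamma'$. Linking with the latter is a homomorphism from $H_1$ of the first side to $\Z$, which sends every copy of $\gamma$ there to $1$. So the first side is $\Omega_\Sigma$, and all these copies represent the same generator of $H_1(\Omega_\Sigma;\Z)$. This generator is a continuous section of the double cover.
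\end{proof}

The next statement is close to \cite[Lemma 8.3]{CL} and \cite[Lemma 12.3]{KS}, which are proved by cutting the surface into pieces and applying systolic inequalities. Here a parity count suffices.

\begin{lem}\label{lem:thin}
Suppose that $\Sigma_j\to[D]$ for a disk $D$, or that $\Area(\Sigma_j)\to0$. Then for each $\rho>0$, the annulus $\Sigma_j$ is $\rho$-thin for large $j$.
\end{lem}

\begin{proof}
It is enough to prove this along a subsequence. We treat the first case. The second is the same, with no marked edges. After a diffeomorphism of $M$, we may assume that $D=M\cap\{x_3=0\}$.

\textbf{Step 1: a grid.} Let $n_j^i(y)$ count the points of $\Sigma_j$ on the line $y+\R e_i$, for $y\in e_i^\perp$. The area formula gives $\int n_j^i=\int_{\Sigma_j}|\langle\nu,e_i\rangle|$. So $n_j^1,n_j^2\to0$ in $L^1$, and $\int n_j^3\to\Area(D)$. The sides of $\Sigma_j$ converge to half-balls. Hence, for each $t>0$, the set of $y\in D$ for which $\{y\}\times[-t,t]$ misses $\Sigma_j$ has measure tending to zero. In particular $n_j^3\to1$ in $L^1(D)$. After passing to a subsequence, almost every line parallel to $e_1$ or $e_2$ eventually misses $\Sigma_j$. Likewise, almost every vertical line through $D$ eventually meets $\Sigma_j$ in exactly one point, and this point tends to $D$.

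Cut $[-2,2]^3$ into closed boxes of diameter less than $\rho$ by generic coordinate planes. Choose the vertical planes first. Then make the layer of boxes containing $D$ so thin that those of its vertical edges which meet $D$ lie in the interior of $M$. Call these edges \emph{marked}. Let $\Sigma=\Sigma_j$ with $j$ large. Then $\Sigma$ and $\partial\Sigma$ are transverse to the grid, and $\Sigma$ meets each marked edge once and misses all other edges.

A face with two marked edges misses $\partial M$, by convexity. Consequently, for every face $F$, at most one component of the $1$-manifold $\Sigma\cap F$ reaches an edge. Every other component is a circle, or an arc with both ends on $\partial\Sigma$.

\textbf{Step 2: parity.} Suppose that no box contains a neck. Then these other components are zero in $H_1(\Sigma,\partial\Sigma;\Z_2)$, so they have even intersection number with every loop in $\Sigma$. Let $\gamma$ be an essential loop in general position, and put $\sigma(F)=\#(\gamma\cap F)\bmod2$. Then $\sigma(F)=0$ unless $F$ has a marked edge, and $\sigma$ sums to zero over the faces of each box.

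Seen from above, the layer containing $D$ is a planar grid, and $\sigma$ is a $1$-cocycle on it. So there is a $\Z_2$-valued function $u$ on the vertical edges of the layer with $\sigma(F)=u(e)+u(e')$ whenever $F$ has vertical edges $e,e'$. The unmarked edges correspond to the vertices of the planar grid outside $D$, which span a connected subgraph. We may therefore take $u=0$ on them.

For each edge $e$ with $u(e)=1$, add to $\gamma$ a small circle in $\Sigma$ around the point $\Sigma\cap e$. The new mod $2$ cycle is homologous to $\gamma$ and meets every face evenly. It therefore meets every component of every $\Sigma\cap F$ evenly. Join the intersection points in pairs within these components. This writes the cycle as a sum of cycles, each lying in one box. One of them is nonzero in $H_1(\Sigma;\Z_2)$, so its box contains a neck, a contradiction.
\end{proof}

\part{Existence of three minimal annuli}

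\section{Min-max relative to thin annuli}\label{sec:minmax}

\begin{defn}
Let $k\in\{0,1,2\}$. A \emph{$k$-sequence} is a sequence of continuous maps
\[
\Phi_j:(X_j,Z_j)\to(\cA,\cT_{\rho_j}),\qquad \tfrac14\ge\rho_j\to0,
\]
on finite simplicial pairs of dimension at most $6$, such that $\Phi_j^*(\theta\cup\alpha^k)\ne0$ in $H^{4+k}(X_j,Z_j)$. Taking the infimum over all $k$-sequences, put
\[
\bL_k(g,h)=\inf\ \limsup_{j\to\infty}\ \max_{X_j}E_h\circ\Phi_j,\qquad \bL_k(g)=\bL_k(g,0).
\]
A $k$-sequence attaining the infimum is \emph{minimizing}. Its \emph{critical set} consists of the subsequential limits in $\cP$ of annuli $\Phi_j(x_j)$ at which $E_h=\bL_k(g,h)$.
\end{defn}

The widths are finite by Proposition \ref{prop:family}. Each $\Phi_j$ takes a value outside $\cT_{1/4}$, since $\Phi_j^*\theta\ne0$. So Lemma \ref{lem:thin} gives
\[
0<\bL_0(g)\le\bL_1(g)\le\bL_2(g)<\infty .
\]
Clearly $\bL_k(g)$ is continuous in $g$, and $|\bL_k(g,h)-\bL_k(g)|\le\int_M|h|$. Minimizing sequences exist by a diagonal argument.

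Suppose that we deform the $\Phi_j$ by homotopies during which the annuli over $Z_j$ stay $C\rho_j$-thin, with $C$ independent of $j$. After discarding finitely many terms, the result is again a $k$-sequence.

\begin{thm}\label{thm:minmax}
The critical set of every minimizing sequence for $\bL_k(g,h)$ contains an $E_h$-critical pair.
\end{thm}

\begin{proof}
We follow Pitts \cite{Pi}, keeping track of necks. Write $E=E_h$ and $\bL=\bL_k(g,h)$. All areas below are uniformly bounded.

\textbf{Step 1: pull-tight.} Let $\{Y_i\}$ be $C^1$-dense among smooth vector fields tangent to $\partial M$. Let $b_i(P)$ be the first variation of $E$ at a pair $P$ along $Y_i$, and put $Y_P=-\sum_i\tau_ib_i(P)Y_i$. If the constants $\tau_i>0$ are small enough, then $Y_P$ is smooth, depends continuously on $P$, and has $\|Y_P\|_{C^2}\le1$. The second derivative of $E$ along its flow is at most $C\|Y_P\|_{C^2}^2$. By Cauchy--Schwarz, we can therefore also arrange that the time-one flow lowers $E(P)$ by at least $\frac12\sum\tau_ib_i(P)^2$.

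Apply these flows to the annuli $\Phi_j(x)$. They are uniformly Lipschitz, so we obtain a new minimizing sequence. Along any sequence of parameters at which the new energies tend to $\bL$, every $b_i$ tends to zero. So the new critical set consists of stationary pairs and lies in the old one. We replace $\{\Phi_j\}$ by the new sequence.

\textbf{Step 2: local deformations.} Suppose that the critical set contains no $E$-critical pair. Then there is $\epsilon>0$ such that, for large $j$, no annulus over the compact set $X^*=\{E\circ\Phi_j\ge\bL-\epsilon\}$ is $\epsilon$-almost minimizing. Fix such a $j$ and put $\delta=\epsilon/(8N)$. For the rest of the proof we measure distances in $g$, which changes $\rho=\rho_j$ by a bounded factor.

By continuity, each $x\in X^*$ has a neighborhood $O_x\subset X_j$ with the following data:
\begin{itemize}
\item an admissible collection, and in each of its shells an isotopy which is an $(\epsilon/2,2\delta)$-deformation of every annulus over $O_x$;
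\item if $x\in Z_j$, a ball of radius $\rho$ containing a neck of every annulus over $O_x$.
\end{itemize}
If $x\notin Z_j$, we take $O_x$ disjoint from $Z_j$ and let the ball be empty.

Embed $X_j$ in $\R^{13}$, and number the closed cubes of a fine grid which meet $X^*$. Call two cubes \emph{neighbors} if they meet. Each has at most $N$ neighbors, including itself. Let $\chi_i:X_j\to[0,1]$ be continuous, equal to $1$ on the $i$-th cube, and supported in a slightly larger cube. If the grid is fine enough, $\chi_i$ is supported in some $O_x$. Give the $i$-th cube the corresponding collection and ball $B_i$.

\textbf{Step 3: choice of shells.} We choose a shell $S_i$ from the $i$-th collection so that, for neighbors $i$ and $i'$:
\begin{enumerate}[label=(\alph*)]
\item $S_i\cap S_{i'}=\emptyset$ if $i\ne i'$;
\item $S_i$ misses $B_{i'}$, or has outer radius less than $\rho$.
\end{enumerate}
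Note that a ball of radius $r$ meets at most two shells of outer radius at least $r$ in an admissible collection. Indeed, two such shells which are not consecutive are at least $3r$ apart.

First discard the shells that violate (b). Each collection loses at most $2N$. Next, among the remaining shells of all cubes not yet served, take one of least outer radius and assign it to its cube. Discard the shells meeting it from the collections of the unserved neighbors, at most two from each. Repeat. Each collection loses at most $4N<K$ shells in total, so every cube is served.

Let $\psi^i_t$ be the isotopy in $S_i$. Define $\Phi_j'(x)$ by applying all the maps $\psi^i_{\chi_i(x)}$ to $\Phi_j(x)$. By (a), those with $\chi_i(x)>0$ have disjoint supports, so their effects on $E$ add. Hence $E$ rises by at most $2N\delta=\epsilon/4$ everywhere, and drops by at least $\epsilon/4$ on $X^*$. Thus $\limsup_j\max E\circ\Phi_j'\le\bL-\epsilon/4$.

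Replacing $\chi_i$ by $t\chi_i$ gives a homotopy from $\Phi_j$ to $\Phi_j'$. If $x\in Z_j$ and some $\chi_i(x)>0$, then $B_i$ contains a neck of $\Phi_j(x)$. By (a) and (b), each point of this neck moves less than $2\rho$. So the annuli over $Z_j$ stay $6\rho$-thin, and $\{\Phi_j'\}$ is a $k$-sequence. This contradicts the definition of $\bL$.
\end{proof}

\section{Excluding minimal disks}\label{sec:disks}

Fix $\Lambda>\bL_2(g_0)$, and shrink the neighborhood $\cO$ of Lemma \ref{lem:metrics} so that $\bL_2<\Lambda$ on it. The following local min-max property is proved in Appendix \ref{app:local}.

\begin{lem}\label{lem:local}
Let $D$ be a nondegenerate minimal disk of index $n\ge1$. There are $\kappa>0$, a closed neighborhood $\cU\subset\cP$ of $[D]$, and a smooth family of diffeomorphisms $F_v$ of $M$, for $v$ in the closed unit ball of $\R^n$, such that $F_0=\mathrm{id}$ and:
\begin{enumerate}[label=\normalfont(\arabic*)]
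\item for each annulus $\Sigma\in\cU$, the function $v\mapsto\Area(F_v\Sigma)$ has Hessian at most $-2\kappa$;
\item for each $(V,\Omega)\in\cU$, there is $v$ such that either $\Per(F_v\Omega)>\Area(D)$ or $F_v\Omega$ is a side of $D$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:annulus}
For $g\in\cO$ and $k\in\{0,1,2\}$, the width $\bL_k(g)$ is the area of an annulus in $\cM(g)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:metrics} and the continuity of the widths, we may assume that $g$ is generic. Write $\bL=\bL_k(g)$.

\textbf{Step 1: multiplicity one.} We argue as in \cite{WZ,SSWZ}. For each of the finitely many $\Gamma\in\cM(g)$, let $\phi_\Gamma>0$ be a first eigenfunction of $Q$, with eigenvalue $\lambda_\Gamma<0$. Choose $h$, vanishing near $\partial M$, which changes sign on each $\Gamma$ and has $\int_\Gamma h\phi_\Gamma=0$. This can be done in small balls, each meeting only one $\Gamma$.

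Theorem \ref{thm:minmax} gives $E_{h/n}$-critical pairs with masses tending to $\bL$. By Theorem \ref{thm:reg}(2), their varifolds subconverge to $m|\Gamma|$ with $\Gamma\in\cM(g)$. If $m\ge2$, the choice $f=\phi_\Gamma$ gives
\[
0\le Q(\varphi,\phi_\Gamma)=\lambda_\Gamma\int_\Gamma\varphi\phi_\Gamma<0 .
\]
So $m=1$ and $\bL=\Area(\Gamma)$. By genericity and Theorem \ref{thm:reg}(1), every $E_0$-critical pair of mass $\bL$ lies in $[\Gamma]$. Theorem \ref{thm:minmax} now shows that
\begin{equation}\label{eq:meets}
\text{the critical set of every minimizing sequence for $\bL$ meets $[\Gamma]$.}
\end{equation}
By Lemma \ref{lem:link}(1), $\Gamma$ is a disk or an annulus. Suppose that it is a disk $D$, and apply Lemma \ref{lem:local}. Put $u(\Sigma)=\nabla_v|_{v=0}\Area(F_v\Sigma)$, and take a minimizing sequence $\{\Phi_j\}$.

\textbf{Step 2: excision.} Consider the compact sets
\[
C_j=\{x\in X_j:\Phi_j(x)\in\cU,\ u(\Phi_j(x))=0\}.
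\]
Let $\Sigma_j\in\Phi_j(C_j)$ converge along a subsequence to $(V,\Omega)\in\cU$. By concavity,
\[
\Area(F_v\Sigma_j)\le\Area(\Sigma_j)\le\Area(D)+o(1)\quad\text{for all }v .
\]
So $\Per(F_v\Omega)\le\Area(D)$ for all $v$, and some $F_v\Omega$ is a side of $D$. For this $v$ no area is lost in the limit, so $F_v\Sigma_j\to[D]$ by Reshetnyak's continuity theorem. By Lemma \ref{lem:thin}, the annuli $F_v\Sigma_j$, and hence the $\Sigma_j$, have necks with diameter tending to zero. We may therefore enlarge $\rho_j$, keeping $\rho_j\to0$, so that $\Phi_j(C_j)\subset\cT_{\rho_j}$.

After subdivision, $X_j$ is a union of subcomplexes $X_j'$ and $X_j''$ with $X_j'\cap C_j=\emptyset$ and $\Phi_j(X_j'')\subset\cT_{\rho_j}$. The pullback of $\theta\cup\alpha^k$ to
\[
H^{4+k}(X_j,Z_j\cup X_j'')\cong H^{4+k}\big(X_j',X_j'\cap(Z_j\cup X_j'')\big)
\]
is nonzero, because its image in $H^{4+k}(X_j,Z_j)$ is nonzero. So the restrictions to $X_j'$ form a minimizing sequence, and we may assume that $C_j=\emptyset$.

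\textbf{Step 3: pushing down.} Let $\chi:\cP\to[0,1]$ be continuous, supported in $\cU$, and equal to $1$ on $[D]$. Replace each $\Sigma=\Phi_j(x)$ by $F_{v(\Sigma)}\Sigma$, where
\[
v(\Sigma)=-\chi(\Sigma)\frac{u(\Sigma)}{|u(\Sigma)|}\quad\text{if }\Sigma\in\cU,\qquad v(\Sigma)=0\quad\text{otherwise}.
\]
This is continuous in $x$ since $C_j=\emptyset$, and it lowers the area by at least $\kappa\chi(\Sigma)^2$. The maps $F_{tv}$ are uniformly Lipschitz, so the result is a minimizing sequence. If $F_{v(\Sigma_j)}\Sigma_j$ converges to a point $P$ of its critical set, then $\chi(\Sigma_j)\to0$. Hence $\Sigma_j\to P$ as well, and $\chi(P)=0$. So this critical set misses $[D]$, contradicting \eqref{eq:meets}.
\end{proof}

\section{Lusternik--Schnirelmann argument}\label{sec:three}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $(M,g_0)$ has finitely many minimal annuli. By Proposition \ref{prop:annulus}, it suffices to show that the three widths are distinct. Suppose that $\bL_k(g_0)=\bL_{k+1}(g_0)=c$. Let $A_1,\dots,A_q$ be the minimal annuli of area $c$, and let $A$ be their union. By Lemma \ref{lem:link}(2), $\alpha$ vanishes on the annuli in an open neighborhood $\cU$ of $\bigcup_i[A_i]$. Let $\cU'$ be a smaller open neighborhood with closure in $\cU$.

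\textbf{Step 1: a $k$-sequence avoiding $\cU'$.} Let $\{\Phi_j\}$ be minimizing for $\bL_{k+1}(g_0)$. After subdivision, $X_j=X_j'\cup X_j''$ with $\Phi_j(X_j')\cap\cU'=\emptyset$ and $\Phi_j(X_j'')\subset\cU$. The class $\Phi_j^*\alpha$ lifts to $H^1(X_j,X_j'')$. If $\Phi_j^*(\theta\cup\alpha^k)$ vanished on $(X_j',X_j'\cap Z_j)$, it would lift to $H^{4+k}(X_j,X_j'\cup Z_j)$. The nonzero class $\Phi_j^*(\theta\cup\alpha^{k+1})$ would then lift to $H^*(X_j,X_j)=0$. Hence the restrictions $\Psi_j=\Phi_j|_{X_j'}$ form a $k$-sequence. Its annuli avoid $\cU'$ and have $g_0$-area at most $c+o(1)$.

\textbf{Step 2: shrinking the metric away from $A$.} Let $f\ge0$ be smooth and vanish near $A$. We claim that $\bL_k((1-tf)g_0)=c$ for small $t>0$. By Proposition \ref{prop:annulus}, this width is the area of a minimal annulus. Along any sequence $t\to0$, these annuli subconverge smoothly to a $g_0$-minimal annulus of area $c$, that is, to some $A_i$. They eventually lie where $f$ vanishes identically, so they are $g_0$-minimal. By finiteness they eventually equal $A_i$, which proves the claim.

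We can thus choose metrics $g_n=(1-f_n)g_0\to g_0$ with $\bL_k(g_n)=c$, where $f_n\ge0$, and $f_n>0$ outside the $1/n$-neighborhood of $A$.

\textbf{Step 3: contradiction.} Since $g_n\le g_0$, the sequence $\{\Psi_j\}$ is minimizing for $\bL_k(g_n)$. By Theorems \ref{thm:minmax} and \ref{thm:reg}(1), its critical set contains a critical pair $P_n=(m_n|\Gamma_n|,\Omega_n)$ with $\Gamma_n\in\cM(g_n)$. This pair is a limit of annuli outside $\cU'$ whose $g_n$-areas tend to $c$ and whose $g_0$-areas are at most $c+o(1)$. Therefore $f_n=0$ on $\Gamma_n$.

By Lemma \ref{lem:metrics}, a subsequence of $\Gamma_n$ converges smoothly to a connected $g_0$-minimal surface contained in $A$. By unique continuation, this surface is some $A_i$. Since $m_n\Area_{g_n}(\Gamma_n)=c$, we get $m_n=1$ for large $n$. Then $P_n\in[\Gamma_n]\subset\cU'$ for large $n$. This is impossible, because $\cU'$ is open.
\end{proof}

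\appendix

\section{The local min-max property}\label{app:local}

For closed surfaces, the content of Lemma \ref{lem:local} is due to White \cite{Wh} and Marques--Neves \cite[Theorem 6.1]{MN2}. Free boundary versions are in \cite{JZZ}. We include a proof by penalization, in the manner of \cite{CiL}.

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $\Omega_0$ be a side of $D$. Extend its outer unit normal to a vector field $Y$ tangent to $\partial M$, with $|Y|\le1$. Let $\phi_1,\dots,\phi_n$ be orthonormal eigenfunctions of $Q$ with negative eigenvalues, extended smoothly to $M$. Put
\[
\xi_i(\Omega)=\int_\Omega\phi_i-\int_{\Omega_0}\phi_i,\qquad d(\Omega)=\operatorname{vol}(\Omega\,\triangle\,\Omega_0),\qquad J=\Per+\mu|\xi|^2 .
\]
By nondegeneracy, we can take $\mu$ so large that $Q_\mu(u)=\frac12Q(u,u)+\mu\sum_i(\int_Du\phi_i)^2$ is coercive on $W^{1,2}(D)$.

We claim that $J(\Omega)>\Area(D)$ when $d(\Omega)$ is small and positive. Suppose instead that $J(\Omega_j)\le\Area(D)$ and $0<d_j=d(\Omega_j)\to0$. The divergence theorem gives a constant $C>0$ with
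\[
\Per(\Omega)\ge\int_\Omega\operatorname{div}Y\ge\Area(D)-Cd(\Omega)\quad\text{for all }\Omega .
\]
Let $\Omega_j'$ minimize $J+2C(d-d_j)^+$ among Caccioppoli sets. We may take $\Omega_j'\ne\Omega_0$, since if $\Omega_0$ is a minimizer then so is $\Omega_j$. Comparison with $\Omega_0$ gives $\Per(\Omega_j')\le\Area(D)$ and $d(\Omega_j')\le2d_j$. So the reduced boundaries of $\Omega_j'$ converge to $|D|$ as varifolds.

The terms added to the perimeter are uniformly Lipschitz in $L^1$. Hence these boundaries have uniformly bounded generalized mean curvature with respect to fields tangent to $\partial M$. By the regularity theorems of Allard \cite{All} and Gr\"uter--Jost \cite[Theorem 4.13]{GJ2}, they are graphs over $D$, along the flow of $Y$, of nonzero functions $u_j\to0$ in $C^1$. Taylor expansion gives
\[
0\ge J(\Omega_j')-\Area(D)=Q_\mu(u_j)+o\big(\|u_j\|^2_{W^{1,2}}\big),
\]
which contradicts coercivity. This proves the claim.

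Let $F_v$ be the time-one flow of $\tau\sum v_i\phi_iY$. At $v=0$, the Hessian of $\Area(F_vD)$ is the negative definite matrix $\tau^2Q(\phi_i,\phi_j)$, and the differential of $\xi(F_v\Omega_0)$ is $\tau\,\mathrm{Id}$. For small $\tau>0$, the following therefore hold on the unit ball: the Hessian is negative definite, the map $v\mapsto\xi(F_v\Omega_0)$ has degree one about $0$, and $d(F_v\Omega_0)$ is small. These properties persist for pairs $(V,\Omega)$ near $(|D|,\Omega_0)$. The first gives (1). The second gives $v$ with $\xi(F_v\Omega)=0$, and then the claim gives (2). Near the other element of $[D]$, pass to complements.
\end{proof}

\section{A family of paraboloids}\label{app:quadric}

Ko and Shao also construct a Simon--Smith family over $\RP^4\times\RP^2$ whose members have genus zero and at most two boundary components, and whose restriction to $\RP^4$ is a $4$-sweepout \cite[Theorems 1.1 and 1.4]{KS}. Such a family can be written down using quadrics, which Chu \cite{Chu} used to bound the sixth width of the ball. For $[a_0:a':a_4]\in\RP^4$, with $a'\in\R^3$, and $[e]\in\RP^2$, take the zero set in $M$ of
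\[
q(x)=a_0+\langle a',x\rangle+a_4\dist(x,\R e)^2 .
\]

In $\R^3$ the zero set is empty, a line, a plane, a round cylinder or a paraboloid. The last three are regular level sets of genus zero which meet $\mathbb S^2$ in a null set. Near them the family varies smoothly and its area is continuous. Members near a line lie on the boundaries of thin convex sets, so the area is continuous there too.

It remains to count boundary components and tangencies with $\mathbb S^2$. Planes are clear. If $a_4\ne0$, we can rotate and normalize so that $q=|x|^2-1+bx_1-p(x_3)$, with $p$ a monic quadratic. On $\mathbb S^2$ the equation becomes $bx_1=p(x_3)$.
\begin{itemize}[leftmargin=*]
\item If $b\ne0$, this is a parabola in the $(x_1,x_3)$-plane. It meets the closed unit disk in at most two arcs or points, each reaching the unit circle. So its preimage in $\mathbb S^2$ has at most two components. The quadric is tangent to $\mathbb S^2$ only where the parabola is tangent to the circle, hence at no more than two points.
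\item If $b=0$, we get at most two horizontal circles or poles. Tangency occurs only at the poles, unless $p$ is a square. In that case $q<0$ in the open ball, and the member has zero area.
\end{itemize}

Finally, a noncontractible loop in $\RP^4$ exchanges $\{q<0\}$ and $\{q>0\}$, so the restriction to $\RP^4$ is a $4$-sweepout. These are the only properties of the family used in \cite[\S7]{KS}, where its width is identified with the area of the critical catenoid. We do not repeat that argument.

\end{document}
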